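\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\arabic*)},itemsep=5pt,leftmargin=*}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
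\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of the low regularity Navier-Stokes limit]{A short proof of the Navier-Stokes limit of kinetic equations for low regularity data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrapatoso, Gallagher and Tristani have shown that a solution of the incompressible Navier-Stokes-Fourier system with data in $H^{1/2}(\T^3)$ is, on its whole life span, a limit of strong solutions of the Boltzmann equation (with or without cutoff) or of the Landau equation. We give a short proof of their theorem which uses no spectral analysis. In a Sobolev norm whose index changes at the frequency $1/\eps$, the kinetic equation obeys the two estimates of the Fujita-Kato theory uniformly in the Knudsen number $\eps$, and one corrector is then enough to conclude. The proof applies to a larger class of kinetic data.
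\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the passage from the kinetic description of a gas to the equations of incompressible fluids, one of the steps in Hilbert's sixth problem. Strong solutions of kinetic equations are usually built with more than $3/2$ derivatives in space, while half a derivative is enough for the Navier-Stokes equations. The two settings were connected by Carrapatoso, Gallagher and Tristani in~\cite{CGT}. Our purpose is to obtain their result by elementary means, starting from the coercivity and the continuity of the collision operator in the velocity variable.

\subsection{Kinetic equations}

The density $F^\eps(t,x,v)$ of the gas, where $x\in\T^3$ and $v\in\R^3$, solves
\[
\partial_tF^\eps+\eps^{-1}v\cdot\nabla_xF^\eps=\eps^{-2}Q(F^\eps,F^\eps),\qquad 0<\eps\le1 .
\]
We take the period equal to $2\pi$, a choice which plays no role. The collision operator is described by two parameters $s\in[0,1]$ and $\gamma\in[-2s,1]$. For $s<1$ it is the Boltzmann operator
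\[
Q(F_1,F_2)(v)=\int_{\R^3\times\mathbb S^2}|v-v_*|^\gamma\,b(\cos\vartheta)\big(F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\big)\,\d\sigma\,\d v_*,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$ and $\vartheta$ is the angle between $v-v_*$ and $\sigma$. The value $s=0$ stands for Grad's cutoff, under which $b$ is integrable on the sphere; this includes hard spheres. For $0<s<1$ there is no cutoff: after the usual symmetrization, $b$ is supported in $\vartheta\le\pi/2$, where $\sin\vartheta\,b(\cos\vartheta)$ is comparable to $\vartheta^{-1-2s}$. The value $s=1$ stands for the Landau operator
\[
Q(F_1,F_2)(v)=\dv_v\int_{\R^3}|v-v_*|^{\gamma+2}(\Id-\mathrm{pr}_{v-v_*})\big(F_1(v_*)\nabla F_2(v)-F_2(v)\nabla F_1(v_*)\big)\,\d v_*,
\]
$\mathrm{pr}_w$ being the orthogonal projection onto $\R w$. All the models of~\cite{CGT} are of this form.

\subsection{Hydrodynamic limit}

Let $\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F^\eps=\mu+\eps\mu^{1/2}f^\eps$. Then
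\begin{equation}\label{eq:kin}
\partial_tf^\eps=\Lambda^\eps f^\eps+\eps^{-1}\Gamma(f^\eps,f^\eps),\qquad f^\eps(0)=f^\eps_{\rm in},\qquad \Lambda^\eps:=\eps^{-2}L-\eps^{-1}v\cdot\nabla_x .
\end{equation}
Here $\Gamma$ is the \emph{symmetric} bilinear map such that $\Gamma(a,a)=\mu^{-1/2}Q(\mu^{1/2}a,\mu^{1/2}a)$, and $La:=2\Gamma(\mu^{1/2},a)$. The kernel of $L$ is spanned by $\mu^{1/2}$, $v_i\mu^{1/2}$ and $|v|^2\mu^{1/2}$. We write $\P_0$ for the orthogonal projection of $L^2_v$ onto it, and $\P_0^\perp:=\Id-\P_0$. A function $f$ is called \emph{normalized} if $\int_{\T^3}\P_0f\,\d x=0$ (at all times, if it depends on time).

The limit system is
\begin{equation}\label{eq:NSF}\tag{NSF}
\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u-\nu_{\rm NS}\Delta u&=-\nabla p, &\qquad \dv u&=0,\\
\partial_t\theta+u\cdot\nabla\theta-\nu_{\rm heat}\Delta\theta&=0, & \nabla(\rho+\theta)&=0 .
\end{aligned}\right.
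\end{equation}
To define its coefficients, set
\[
q:=\tfrac12(|v|^2-5),\qquad A:=\big(v\otimes v-\tfrac13|v|^2\Id\big)\mu^{1/2},\qquad B:=q\,v\,\mu^{1/2}.
\]
The entries of $A$ and $B$ are orthogonal to $\Ker L$. If $A^\star$ and $B^\star$ are the solutions of $-LA^\star=A$ and $-LB^\star=B$ with the same property, then
\[
\nu_{\rm NS}:=\frac1{10}\int_{\R^3}A^\star:A\,\d v>0,\qquad \nu_{\rm heat}:=\frac2{15}\int_{\R^3}B^\star\cdot B\,\d v>0 .
\]
We only consider mean-free solutions of~\eqref{eq:NSF}, so that $\rho=-\theta$. With such a solution we associate
\begin{equation}\label{def:g}
g:=\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-3}2\Big)\mu^{1/2}=(u\cdot v+\theta q)\,\mu^{1/2},\qquad g_{\rm in}:=g(0).
\end{equation}

\subsection{Functional framework and notation}

We abbreviate to $V$ the dissipation space $H^{s,*}_v$ of~\cite{CGT}. With $\d\omega:=|v-v_*|^\gamma b(\cos\vartheta)\,\d\sigma\,\d v_*\,\d v$, the square of the norm of $a\in V$ is
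\begin{align*}
&\|\la v\ra^{\frac\gamma2}a\|_{L^2_v}^2 &&\text{if } s=0,\\
&\int\Big(\mu(v_*)|a(v')-a(v)|^2+|a(v_*)|^2\,|\mu^{\frac12}(v')-\mu^{\frac12}(v)|^2\Big)\d\omega &&\text{if } 0<s<1,\\
&\|\la v\ra^{\frac\gamma2+1}a\|_{L^2_v}^2+\|\la v\ra^{\frac\gamma2}\mathrm{pr}_v\nabla a\|_{L^2_v}^2+\|\la v\ra^{\frac\gamma2+1}(\Id-\mathrm{pr}_v)\nabla a\|_{L^2_v}^2 &&\text{if } s=1.
\end{align*}
The bracket $\la\cdot,\cdot\ra$ denotes both the inner product of $L^2_v$ and the duality between $V'$ and $V$.

Functions of $(t,x,v)$ are real-valued. Their Fourier coefficients in $x$ are written $\widehat f(k)$, and $\la k\ra:=\max(1,|k|)$. If $E$ is a space of functions of $v$, then
\[
\|f\|_{H^r_xE}^2:=\sum_{k\in\Z^3}\la k\ra^{2r}\|\widehat f(k)\|_E^2,\qquad
\|f\|_{\widetilde L^\infty_TH^r_xE}^2:=\sum_{k\in\Z^3}\la k\ra^{2r}\|\widehat f(k)\|_{L^\infty(0,T;E)}^2 ,
\]
and $L^p_T$ means $L^p(0,T)$. Convergence will take place in the norm
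\[
\|f\|_{\ZZ_T}:=\|f\|_{\widetilde L^\infty_TH^{1/2}_xL^2_v}+\|f\|_{L^2_TH^{3/2}_xV}.
\]
Constants denoted by $C$, or hidden in $\lesssim$, depend only on $Q$ and on the exponent $\ell$ of Theorem~\ref{theo:main}.

\subsection{State of the art}

The formal derivation of~\eqref{eq:NSF} by the moment method is due to Bardos, Golse and Levermore~\cite{BGL}. For weak solutions, which we do not discuss, see Golse and Saint-Raymond~\cite{GSR}. For smooth solutions, a first approach is to truncate Hilbert's expansion. It was followed by Caflisch~\cite{Caflisch} for the Euler limit, and by De Masi, Esposito and Lebowitz~\cite{DEL} and Guo~\cite{GuoNS} for the Navier-Stokes limit. Energy estimates uniform in $\eps$ were obtained by Briant~\cite{Briant} among others.

A second approach, due to Bardos and Ukai~\cite{BU}, rests on the description of the spectrum of $L-iv\cdot k$ by Ellis and Pinsky~\cite{EP}. Gallagher and Tristani~\cite{GT} combined it with a fixed point around the fluid solution in order to treat large data, and Gervais and Lods~\cite{GL} extended the method to a general class of collision operators. The paper~\cite{CGT}, which reaches fluid data in $H^{1/2}$, belongs to this line. So does its adaptation to the Boltzmann-Fermi-Dirac equation by Jiang, Wang and Zhou~\cite{JWZ}. We know of no earlier proof of the theorem of~\cite{CGT} which avoids the spectral decomposition.

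Several ideas used below come from earlier work. Solving for the difference with the fluid solution is the strategy of~\cite{GT,CGT}, and a norm with two levels of regularity, weighted by powers of $\eps$, is already used in~\cite{CGT}. That the linearized equation is parabolic at low frequencies and damped at high ones can be seen without spectral theory, as shown by Kawashima~\cite{Kawashima} and Duan~\cite{Duan}. Liu, Shou and Xu~\cite{LSX} exploit this fact for $\eps=1$ in Besov spaces of indices $1/2$ and $3/2$. Norms whose index changes at the frequency $1/\eps$ were used by Danchin~\cite{Danchin} for the low Mach number limit. Finally, our proof of the linear estimate borrows the Fourier transform in time from the averaging lemmas of~\cite{GLPS}, and is close in spirit to the time-integrated forms of hypocoercivity in~\cite{GuoLandau,AAMN,DHHM}.

\subsection{Main result}

\begin{theo}\label{theo:main}
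Let $\ell>3/2$ and $0<T\le\infty$. Let $(\rho,u,\theta)\in\widetilde L^\infty_TH^{1/2}_x\cap L^2_TH^{3/2}_x$ be a mean-free solution of~\eqref{eq:NSF}, and define $g$ and $g_{\rm in}$ by~\eqref{def:g}. Let $f^\eps_{\rm in}\in H^\ell_xL^2_v$ be normalized and satisfy
\begin{equation}\label{hyp:data}
\|f^\eps_{\rm in}-g_{\rm in}\|_{H^{1/2}_xL^2_v}+\eps^{\ell-\frac12}\|f^\eps_{\rm in}\|_{H^\ell_xL^2_v}\xrightarrow[\eps\to0]{}0 .
\end{equation}
Then there exists $\eps_0>0$ such that, for $\eps\le\eps_0$, equation~\eqref{eq:kin} has exactly one solution $f^\eps$ in $\widetilde L^\infty_TH^\ell_xL^2_v\cap L^2_TH^\ell_xH^{s,*}_v$, and
\[
\|f^\eps-g\|_{\widetilde L^\infty_TH^{1/2}_xL^2_v}+\|f^\eps-g\|_{L^2_TH^{3/2}_xH^{s,*}_v}\xrightarrow[\eps\to0]{}0 .
\]
\end{theo}

\begin{rem}
This statement contains~\cite[Theorem~1]{CGT}. There $3/2<\ell\le2$, and the data satisfy
\[
\P_0f^\eps_{\rm in}=\psi(\eps^\alpha|D_x|)g_{\rm in},\qquad
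\|\P_0^\perp f^\eps_{\rm in}\|_{H^{1/2}_xL^2_v}+\eps^\beta\|\P_0^\perp f^\eps_{\rm in}\|_{H^\ell_xL^2_v}\to0,
\]
with $\psi\in C_c^\infty$, $\alpha<1/4$ and $\beta<1/2$. It is understood that the truncation tends to $g_{\rm in}$ in $H^{1/2}_xL^2_v$, as it does when $\alpha>0$ and $\psi(0)=1$; otherwise the conclusion fails at $t=0$. Such data are normalized, and the first term of~\eqref{hyp:data} tends to zero. In the second term, the contribution of $\P_0^\perp f^\eps_{\rm in}$ tends to zero because $\eps^{\ell-1/2}\le\eps^\beta$. That of $\P_0f^\eps_{\rm in}$ does so by dominated convergence, since the symbol $(\eps\la k\ra)^{\ell-1/2}\psi(\eps^\alpha|k|)$ is uniformly bounded and tends to zero for each $k$. This verification only requires $\alpha\le1$ and $\beta\le\ell-1/2$.
\end{rem}

\begin{rem}
Solutions are understood in the sense of distributions. By the uniqueness in Lemma~\ref{lem:mode}, this agrees with the Duhamel formulation used in~\cite{CGT}. The case $T=\infty$ gives an $\eps_0$ valid for all times when the fluid solution is global.
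\end{rem}

\begin{rem}
Neither theorem states a rate of convergence. The proof in~\cite{CGT} does give one for the distance from $f^\eps$ to the fluid solution issued from the truncated data. Our proof uses a density argument and does not recover that intermediate estimate.
\end{rem}

\subsection{Sketch of the proof and plan of the paper}

The theory of Fujita and Kato~\cite{FK} can be based on two facts. The heat equation maps data in $H^{1/2}$ and forces in $L^2_TH^{-1/2}$ to $L^\infty_TH^{1/2}\cap L^2_TH^{3/2}$, and the product maps $H^1\times H^1$ to $H^{1/2}$. We replace each $H^r$ by the space which is $H^r$ for $|k|\le1/\eps$ and $H^\ell$ for $|k|\ge1/\eps$. Both facts then hold for~\eqref{eq:kin}, uniformly in $\eps$. The first follows from the energy identity and one test function, the second from the Cauchy-Schwarz inequality.

It remains to find an approximate solution whose residual is small; no rate is needed. We take the first two terms of Hilbert's expansion and smooth them by density. In this way we need neither the eigenvalue expansions and the ensuing decompositions of the semigroup, nor a study of acoustic waves, nor a modified inner product. We also use no stability or regularity theory for~\eqref{eq:NSF}.

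Section~\ref{sec:prelim} recalls the properties of the collision operator. In Section~\ref{sec:proof} the theorem is deduced from the three statements of Proposition~\ref{prop:key}. The first two are proved in Section~\ref{sec:estimates}, and the third in Section~\ref{sec:approx}. The appendix contains the routine justification of the energy identity.

\section{Preliminaries}\label{sec:prelim}

We rely on the following three classical estimates, which concern functions of $v$ only:
\begin{gather}
\|\la v\ra^{\frac\gamma2+s}a\|_{L^2_v}+\|\la v\ra^{\frac\gamma2}a\|_{H^s_v}\lesssim\|a\|_V\lesssim\|\la v\ra^{\frac\gamma2+s}a\|_{H^s_v},\label{eq:V}\\
-\la La,a\ra\gtrsim\|\P_0^\perp a\|_V^2,\label{eq:coer}\\
\|\Gamma(a_1,a_2)\|_{V'}\lesssim\|a_1\|_{L^2_v}\|a_2\|_V+\|a_1\|_V\|a_2\|_{L^2_v}.\label{eq:Gamma}
\end{gather}
For $0<s<1$ they are proved in~\cite{AMUXY1,AMUXY2,GS}. For $s\in\{0,1\}$, \eqref{eq:V} follows from the definition. For $s=1$, \eqref{eq:coer} and~\eqref{eq:Gamma} are in~\cite{GuoLandau}. For $s=0$, \eqref{eq:coer} is in~\cite{Grad,Mouhot}, and~\eqref{eq:Gamma} is elementary: once tested against $a_3$, the gain and loss terms are bounded by
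\[
\Big(\int|a_1(v_*)a_2(v)|^2\,\d\omega\Big)^{1/2}\Big(\int\mu(v_*)|a_3(v)|^2\,\d\omega\Big)^{1/2},
\]
and $|v-v_*|^\gamma\lesssim\la v\ra^\gamma+\la v_*\ra^\gamma$.

Since $\gamma+2s\ge0$, \eqref{eq:V} gives $\mathcal S(\R^3)\subset V\subset L^2_v$. These inclusions are dense (see the appendix), so that $L^2_v\subset V'\subset\mathcal S'(\R^3)$. The projection $\P_0$ extends to $\mathcal S'(\R^3)$ and is bounded from $V'$ to $V$. The conservation of mass, momentum and energy reads
\[
\P_0\Gamma=0,\qquad \P_0L=0 .
\]
The operator $L$ is symmetric, commutes with the action of $O(3)$, and is bounded from $V$ to $V'$ by~\eqref{eq:Gamma}. In particular the Lax-Milgram lemma provides $A^\star$ and $B^\star$, with entries in $V$.

If $a\in\Ker L$ is real and $\tau$ is small, then $M_\tau:=\mu\exp(\tau\mu^{-1/2}a)$ is a Maxwellian, so $Q(M_\tau,M_\tau)=0$. The coefficient of $\tau^2$ gives the identity (see~\cite{BGL})
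\begin{equation}\label{eq:quadratic}
\Gamma(a,a)=-\tfrac12L(\mu^{-1/2}a^2).
\end{equation}

The next lemma allows us to solve the linear equation one Fourier mode at a time. It is proved in the appendix.

\begin{lem}\label{lem:mode}
Let $0<t<\infty$, $\xi\in\R^3$, $a_{\rm in}\in L^2_v$ and $z\in L^2_tV'$. The problem
\[
\partial_ta+i(\xi\cdot v)a=\eps^{-2}La+z,\qquad a(0)=a_{\rm in},
\]
has exactly one solution in $L^2_tV$. This solution is continuous with values in $L^2_v$, and
\[
\frac12\frac{\d}{\d t}\|a\|_{L^2_v}^2=\re\la\eps^{-2}La+z,a\ra .
\]
\end{lem}

\section{Proof of the theorem}\label{sec:proof}

For $r\le3/2$ and $k\in\Z^3$ we set
\[
m(k):=\min\big(\la k\ra,\eps^{-1}\big),\qquad w_r(k):=\max\big(\la k\ra^r,\eps^{\ell-r}\la k\ra^\ell\big).
\]
Thus $w_r(k)=\la k\ra^r$ for $|k|\le1/\eps$, and
\begin{equation}\label{eq:weights}
w_{r'}=m^{r'-r}w_r,\qquad 1\le m\le\eps^{-1}.
\end{equation}
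For $E=L^2_v$, $V$ or $V'$ we write
\[
\|f\|_{r,E}^2:=\sum_{k\in\Z^3}w_r(k)^2\|\widehat f(k)\|_E^2,\qquad \|f\|_r:=\|f\|_{r,L^2_v},
\]
and we measure the dissipation by
\[
D(f)^2:=\|f\|_{\frac32,V}^2+\eps^{-2}\|\P_0^\perp f\|_{\frac12,V}^2 .
\]
Let $\XX_t$ be the space of normalized functions in $\widetilde L^\infty_tH^\ell_xL^2_v\cap L^2_tH^\ell_xV$, and $\YY_t$ that of normalized functions in $L^2_tH^\ell_xV'$. We give them the norms
\begin{align*}
\|h\|_{\XX_t}^2&:=\sum_{k\in\Z^3}w_{\frac12}(k)^2\|\widehat h(k)\|_{L^\infty_tL^2_v}^2+\int_0^tD(h)^2\,\d t',\\
\|S\|_{\YY_t}^2&:=\int_0^t\Big(\|\P_0S\|_{-\frac12}^2+\eps^2\|\P_0^\perp S\|_{\frac12,V'}^2\Big)\d t' .
\end{align*}
For fixed $\eps$ every $w_r$ is comparable to $\la k\ra^\ell$, so these norms are equivalent to the usual ones. Moreover $\|h\|_{\ZZ_T}\lesssim\|h\|_{\XX_T}$ uniformly in $\eps$, because $w_r\ge\la k\ra^r$.

\begin{prop}\label{prop:key}
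In the setting of Theorem~\ref{theo:main}, the following statements hold, all estimates being valid for every $t\in(0,T]$.
\begin{enumerate}
\item Let $h_{\rm in}\in H^\ell_xL^2_v$ be normalized and let $S\in\YY_T$. The problem $\partial_th=\Lambda^\eps h+S$, $h(0)=h_{\rm in}$, has a unique solution in $\XX_T$, and
\[
\|h\|_{\XX_t}\lesssim\|h_{\rm in}\|_{\frac12}+\|S\|_{\YY_t}.
\]
The function $t\mapsto\|h\|_{\XX_t}$ is continuous and tends to $\|h_{\rm in}\|_{1/2}$ as $t\to0$.

\item For $f,h\in\XX_T$,
\[
\|\eps^{-1}\Gamma(f,h)\|_{\YY_t}\lesssim\|f\|_{\XX_t}\|h\|_{\XX_t}.
\]

\item Let $\eta>0$. For all small enough $\eps$ there is $g^\eps\in\XX_T$ whose residual
\[
R^\eps:=\partial_tg^\eps-\Lambda^\eps g^\eps-\eps^{-1}\Gamma(g^\eps,g^\eps)
\]
belongs to $\YY_T$, and such that
\begin{equation}\label{eq:small}
\|g^\eps-g\|_{\ZZ_T}+\|f^\eps_{\rm in}-g^\eps(0)\|_{\frac12}+\|R^\eps\|_{\YY_T}\lesssim\eta
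\end{equation}
and, for all $h\in\XX_T$,
\begin{equation}\label{eq:linterm}
\|\eps^{-1}\Gamma(g^\eps,h)\|_{\YY_t}^2\lesssim\|h\|_{\XX_t}\Big(\int_0^t\|g(t')\|_{H^1_xL^2_v}^4\|h\|_{\XX_{t'}}^2\,\d t'\Big)^{\frac12}+\eta\|h\|_{\XX_t}^2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\eta>0$ be small and let $g^\eps$ be given by~(3). Using~(1), we denote by $\mathcal D^\eps$ the solution of the linear problem with data $f^\eps_{\rm in}-g^\eps(0)$ and source $-R^\eps$, and by $\Psi^\eps[f,h]$ the solution with zero data and source $\eps^{-1}\Gamma(f,h)$. By the conservation laws, any solution of~\eqref{eq:kin} in the class of the theorem is normalized, hence lies in $\XX_T$. A function $f^\eps=g^\eps+\delta^\eps\in\XX_T$ solves~\eqref{eq:kin} if and only if
\begin{equation}\label{eq:delta}
\delta^\eps=\mathcal D^\eps+2\Psi^\eps[g^\eps,\delta^\eps]+\Psi^\eps[\delta^\eps,\delta^\eps].
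\end{equation}

\emph{Existence.} As $g$ is not small, we use Bielecki's exponential weight in time~\cite{Bielecki}. By interpolation $g\in L^4_TH^1_xL^2_v$. For $\lambda>0$ we may therefore set
\[
W(t):=\exp\Big(\lambda\int_0^t\|g\|_{H^1_xL^2_v}^4\,\d t'\Big)\le W(T)<\infty,\qquad
\Nt h\Nt_t:=\sup_{0<t'\le t}\frac{\|h\|_{\XX_{t'}}}{W(t')}\,\cdotp
\]
We have $\int_0^t\|g\|_{H^1_xL^2_v}^4W^2\,\d t'\le W(t)^2/(2\lambda)$, so~(1) and~\eqref{eq:linterm} give
\[
\Nt2\Psi^\eps[g^\eps,h]\Nt_t^2\le C(\lambda^{-1/2}+\eta)\Nt h\Nt_t^2 .
\]
We fix $\lambda$ so that $C\lambda^{-1/2}\le1/8$, and we require $C\eta\le1/8$. Together with~(1), (2) and~\eqref{eq:small}, this yields
\begin{equation}\label{eq:three}
\Nt\mathcal D^\eps\Nt_t\le\kappa,\qquad
\Nt2\Psi^\eps[g^\eps,h]\Nt_t\le\tfrac12\Nt h\Nt_t,\qquad
\Nt\Psi^\eps[f,h]\Nt_t\le K\Nt f\Nt_t\Nt h\Nt_t .
\end{equation}
Here $\kappa:=C\eta$, and $K:=CW(T)$ is independent of $\eta$ and $\eps$. Take $\eta$ so small that $32K\kappa\le1$. The right-hand side of~\eqref{eq:delta} then maps the ball $\Nt\delta^\eps\Nt_T\le4\kappa$ into itself, with Lipschitz constant at most $1/2+8K\kappa\le3/4$. So~\eqref{eq:delta} has exactly one solution in this ball.

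\emph{Uniqueness.} Let $\delta\in\XX_T$ be any solution of~\eqref{eq:delta}, and let $y(t):=\Nt\delta\Nt_t$. By~(1), $y$ is continuous and $y(0^+)=\|\mathcal D^\eps(0)\|_{1/2}\le\kappa$. By~\eqref{eq:three}, $y\le\kappa+y/2+Ky^2$, which rules out the value $y=4\kappa$. Hence $\delta$ lies in the ball above.

\emph{Convergence.} One admissible choice of $\eta$ provides $\eps_0$, and by uniqueness $f^\eps$ does not depend on $\eta$. For every small $\eta$ we have shown that
\[
\limsup_{\eps\to0}\|f^\eps-g\|_{\ZZ_T}\lesssim\limsup_{\eps\to0}\big(\|\delta^\eps\|_{\XX_T}+\|g^\eps-g\|_{\ZZ_T}\big)\lesssim W(T)\,\eta .
\]
Letting $\eta\to0$ proves the theorem.
\end{proof}

\section{Some results on the operators \texorpdfstring{$\Lambda^\eps$ and $\Gamma$}{Lambda and Gamma}}\label{sec:estimates}

\subsection{Linear estimates}

We prove Proposition~\ref{prop:key}--(1). Fix $k\in\Z^3$ and a finite $t\le T$, and write $m=m(k)$. Lemma~\ref{lem:mode}, applied with $\xi:=k/\eps$ and $z:=\widehat S(k)$, determines $a:=\widehat h(k)$. Consider the finite quantities
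\begin{gather*}
M:=\|a\|_{L^\infty_tL^2_v},\qquad
X:=m\|\P_0a\|_{L^2_tL^2_v}+\eps^{-1}\|\P_0^\perp a\|_{L^2_tV},\\
Y:=m^{-1}\|\P_0z\|_{L^2_tL^2_v}+\eps\|\P_0^\perp z\|_{L^2_tV'} .
\end{gather*}
It suffices to prove that
\begin{equation}\label{eq:mode}
M^2+X^2\lesssim\|a(0)\|_{L^2_v}^2+Y^2 .
\end{equation}
Indeed $m\|a\|_{L^2_tV}\lesssim X$, so by~\eqref{eq:weights} the desired estimate follows on multiplying by $w_{1/2}(k)^2$ and summing over $k$. The case $t=\infty$ follows by monotone convergence. The statements on $t\mapsto\|h\|_{\XX_t}$ follow from the continuity of each mode, by dominated convergence.

\smallskip
\emph{The microscopic part.} We have $\la z,a\ra=\la\P_0z,\P_0a\ra+\la\P_0^\perp z,\P_0^\perp a\ra$. The energy identity and~\eqref{eq:coer} thus give
\begin{equation}\label{eq:micro}
M^2+\eps^{-2}\|\P_0^\perp a\|_{L^2_tV}^2\lesssim\|a(0)\|_{L^2_v}^2+XY .
\end{equation}

\emph{The macroscopic part.} We claim that
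\begin{equation}\label{eq:macro}
m\|\P_0a\|_{L^2_tL^2_v}\lesssim\eps^{-1}\|\P_0^\perp a\|_{L^2_tV}+Y+M .
\end{equation}
If $k=0$, then $\P_0a=0$ because $h_{\rm in}$ and $S$ are normalized. Let $k\ne0$. For $\tau\in\R$, the function $\widetilde a(\tau):=\int_0^te^{-i\tau t'}a(t')\,\d t'$ satisfies, with the same notation for $z$,
\begin{equation}\label{eq:resolvent}
i(\tau+\xi\cdot v)\P_0\widetilde a=\big(\eps^{-2}L-i(\tau+\xi\cdot v)\big)\P_0^\perp\widetilde a+\widetilde z+a(0)-e^{-i\tau t}a(t).
\end{equation}
We test this identity against
\[
\varphi:=\frac{\tau+\xi\cdot v}{\zeta}\,\P_0\widetilde a,\qquad \zeta:=(\tau^2+|\xi|^2)^{1/2}.
\]
The product of a nonzero affine function and a nonzero element of $\Ker L$ is nonzero. By compactness of the unit spheres of $\R^4$ and $\Ker L$, the norm $\|\varphi\|_{L^2_v}$ is therefore comparable to $\|\P_0\widetilde a\|_{L^2_v}$. Moreover $\mu^{-1/2}\varphi$ is a polynomial of degree at most $3$, so $\|\varphi\|_V+\|\la v\ra\varphi\|_{L^2_v}\lesssim\|\varphi\|_{L^2_v}$. The left-hand side of~\eqref{eq:resolvent} equals $i\zeta\varphi$, and we obtain
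\[
\zeta\|\P_0\widetilde a\|_{L^2_v}\lesssim(\eps^{-2}+\zeta)\|\P_0^\perp\widetilde a\|_V+\|\widetilde z\|_{V'}+M .
\]
Multiply by $m/\zeta$. Since $m\le|k|\le\eps\zeta$ and $m\le\eps^{-1}$, this gives
\[
m\|\P_0\widetilde a\|_{L^2_v}\lesssim\eps^{-1}\|\P_0^\perp\widetilde a\|_V+\eps\|\widetilde z\|_{V'}+\frac m\zeta M,
\qquad\text{where}\quad\int_\R\frac{m^2}{\zeta^2}\,\d\tau=\frac{\pi\eps m^2}{|k|}\le\pi .
\]
We also have $\eps\|z\|_{L^2_tV'}\lesssim Y$, because $\eps\le m^{-1}$. Plancherel's theorem now yields~\eqref{eq:macro}.

Combining~\eqref{eq:micro} and~\eqref{eq:macro}, we find $M^2+X^2\lesssim\|a(0)\|_{L^2_v}^2+XY+Y^2$. Young's inequality gives~\eqref{eq:mode}.

\subsection{Nonlinear estimates}

The product law below is proved by a standard convolution argument, found in~\cite{Lemarie} and also used in~\cite{CGT}. We allow $\eps=0$, in which case $w_r=\la k\ra^r$ and $m=\la k\ra$.

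\begin{lem}\label{lem:product}
Uniformly in $\eps\in[0,1]$, nonnegative sequences $c,d$ on $\Z^3$ satisfy
\begin{equation}\label{eq:conv}
\|w_{\frac12}\,(c*d)\|_{\ell^2}\lesssim\|w_1c\|_{\ell^2}\|w_1d\|_{\ell^2}.
\end{equation}
Consequently
\begin{equation}\label{eq:product}
\|\Gamma(f,h)\|_{\frac12,V'}\lesssim\|f\|_1\|h\|_{1,V}+\|f\|_{1,V}\|h\|_1 .
\end{equation}
\end{lem}

\begin{proof}
We first observe that
\begin{equation}\label{eq:count}
\sum_{|n|\le|j|}w_1(n)^{-2}\lesssim m(j).
\end{equation}
Indeed this sum is at most $\sum_{|n|\le|j|}\la n\ra^{-2}\lesssim\la j\ra$. If $\eps>0$, then since $\ell>3/2$ it is also at most
\[
\sum_{|n|\le1/\eps}\la n\ra^{-2}+\eps^{2-2\ell}\sum_{|n|>1/\eps}|n|^{-2\ell}\lesssim\eps^{-1}.
\]
By symmetry, it is enough to treat the terms $c_jd_n$ of the convolution for which $|n|\le|j|$. For these $w_{1/2}(j+n)\le2^\ell w_{1/2}(j)$, and the Cauchy-Schwarz inequality gives
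\[
\sum_kw_{\frac12}(k)^2\Big(\sum_{\substack{j+n=k\\|n|\le|j|}}c_jd_n\Big)^2
\lesssim\|w_1d\|_{\ell^2}^2\sum_jw_{\frac12}(j)^2c_j^2\sum_{|n|\le|j|}w_1(n)^{-2}.
\]
As $w_{1/2}^2\,m=w_1^2$, \eqref{eq:conv} follows from~\eqref{eq:count}. To get~\eqref{eq:product}, apply~\eqref{eq:Gamma} to each term of $\widehat{\Gamma(f,h)}(k)=\sum_{j+n=k}\Gamma(\widehat f(j),\widehat h(n))$.
\end{proof}

We now prove Proposition~\ref{prop:key}--(2). By~\eqref{eq:weights} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:interp}
\|h\|_1^2\lesssim\|h\|_{\frac12}D(h),\qquad
\sqrt\eps\,\|h\|_1\le\|h\|_{\frac12},\qquad
\|h\|_{1,V}\lesssim\|h\|_1+\sqrt\eps\,D(h).
\end{equation}
For the last bound, split $h=\P_0h+\P_0^\perp h$ and use $\|\P_0^\perp h\|_{1,V}\le\eps^{-1/2}\|\P_0^\perp h\|_{1/2,V}$. It follows that
\[
\|f\|_1\|h\|_{1,V}\lesssim\big(\|f\|_{\frac12}D(f)\,\|h\|_{\frac12}D(h)\big)^{\frac12}+\|f\|_{\frac12}D(h),
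\]
and~\eqref{eq:product} gives
\[
\|\Gamma(f,h)\|_{\frac12,V'}\lesssim\|f\|_{\frac12}D(h)+D(f)\|h\|_{\frac12}.
\]
It only remains to square and integrate in time, since $\P_0\Gamma=0$ implies
\begin{equation}\label{eq:Ynorm}
\|\eps^{-1}\Gamma(f,h)\|_{\YY_t}^2=\int_0^t\|\Gamma(f,h)\|_{\frac12,V'}^2\,\d t' .
\end{equation}

\section{The approximate solution: end of the proof of Proposition~\ref{prop:key}}\label{sec:approx}

\subsection{The corrector}

The following lemma is the classical computation leading to~\eqref{eq:NSF} (see~\cite{BGL}), carried out at the regularity of $g$.

\begin{lem}\label{lem:corrector}
There is a normalized function $G\in L^2_TH^{1/2}_xV$ such that
\begin{equation}\label{eq:hilbert}
v\cdot\nabla_xg=LG+\Gamma(g,g),\qquad \partial_tg+\P_0(v\cdot\nabla_xG)=0 .
\end{equation}
\end{lem}

\begin{proof}
Set $P:=p+|u|^2/3$, $J:=\nu_{\rm heat}\nabla\theta-\theta u$ and
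\[
G:=\tfrac12\P_0^\perp(\mu^{-1/2}g^2)-A^\star:\nabla u-B^\star\cdot\nabla\theta+(P+J\cdot v)\mu^{1/2}.
\]
Since $u,\theta\in L^4_TH^1_x$, \eqref{eq:conv} with $\eps=0$ shows that quadratic expressions in $(u,\theta)$ belong to $L^2_TH^{1/2}_x$. So does $p=(-\Delta)^{-1}\dv\dv(u\otimes u)$, and thus $G\in L^2_TH^{1/2}_xV$.

As $\dv u=0$, we have $v\cdot\nabla_xg=A:\nabla u+B\cdot\nabla\theta$. Together with~\eqref{eq:quadratic}, this gives the first relation in~\eqref{eq:hilbert}.

For the second one, invariance under $O(3)$ and the definition of the viscosities give
\[
\la A^\star_{ij},A_{kl}\ra=\nu_{\rm NS}\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad
\la B^\star_i,B_j\ra=\tfrac52\nu_{\rm heat}\delta_{ij},
\]
while $\la A^\star_{ij},B_k\ra=\la B^\star_k,A_{ij}\ra=0$ by parity. We also have the Gaussian integrals $\int q\mu\,\d v=-1$, $\int q^2\mu\,\d v=\int v_i^2q^2\mu\,\d v=5/2$ and $\int v_iv_jv_kv_l\,\mu\,\d v=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Hence
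\[
\la G,A\ra=u\otimes u-\tfrac13|u|^2\Id-\nu_{\rm NS}\big(\nabla u+(\nabla u)^{\mathsf T}\big),\qquad \la G,B\ra=-\tfrac52J .
\]
The moments of $\partial_tg+v\cdot\nabla_xG$ against $\mu^{1/2}$, $q\mu^{1/2}$ and $v\mu^{1/2}$ are therefore, in this order,
\[
-\partial_t\theta+\dv J,\qquad \tfrac52(\partial_t\theta-\dv J),\qquad \partial_tu+\dv\la G,A\ra+\nabla P .
\]
All three vanish by~\eqref{eq:NSF}, which proves the second relation. Finally, subtracting from $G$ the mean value in $x$ of $\P_0G$ makes it normalized and does not affect~\eqref{eq:hilbert}.
\end{proof}

\subsection{Definition of \texorpdfstring{$g^\eps$}{the approximation} and contribution of the data}

We turn to Proposition~\ref{prop:key}--(3) and fix $\eta>0$. Let $\Pi_N$ be the projection onto the frequencies $|k|\le N$, and let $g_N:=\Pi_Ng$. All norms on $\Ker L$ are equivalent, so by dominated convergence $g_N\to g$ in $\ZZ_T$ and in $L^4_TH^1_xV$. By~\eqref{eq:product} with $\eps=0$, both $\Gamma(g_N,g_N)$ and $\Pi_N\Gamma(g,g)$ then tend to $\Gamma(g,g)$ in $L^2_TH^{1/2}_xV'$. We fix $N\ge1$ such that
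\begin{equation}\label{eq:N}
\|g_N-g\|_{\ZZ_T}+\|\Pi_Ng_{\rm in}-g_{\rm in}\|_{H^{1/2}_xL^2_v}+\|\Pi_N\Gamma(g,g)-\Gamma(g_N,g_N)\|_{L^2_TH^{1/2}_xV'}\le\eta .
\end{equation}
Next we approximate the finitely many Fourier coefficients of $\Pi_NG$ in $L^2_TV$ by elements of $C_c^\infty((0,T);\mathcal S(\R^3))$, and we apply $\P_0^\perp$ to the approximation of the zero mode. This gives a normalized function $\phi=\Pi_N\phi$, smooth, compactly supported in $(0,T)$ and rapidly decreasing in $v$, such that
\begin{equation}\label{eq:e}
e:=\phi-\Pi_NG\qquad\text{satisfies}\qquad\|e\|_{L^2_TH^{1/2}_xV}\le\eta .
\end{equation}
We define
\[
g^\eps:=g_N+\eps\phi\in\XX_T .
\]
Neither $N$ nor $\phi$ depends on $\eps$. We write $C_\eta$ for constants which may depend on $g$, $N$ and $\phi$, and we assume $\eps\le1/(2N)$. Then $w_r(k)=\la k\ra^r$ for all the frequencies present in $g^\eps$ and $R^\eps$.

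Since $g^\eps(0)=\Pi_Ng_{\rm in}$, \eqref{eq:N} gives $\|g^\eps-g\|_{\ZZ_T}\le\eta+C_\eta\eps$ and
\[
\|f^\eps_{\rm in}-g^\eps(0)\|_{\frac12}\le\eta+\|f^\eps_{\rm in}-g_{\rm in}\|_{H^{1/2}_xL^2_v}+\eps^{\ell-\frac12}\big(\|f^\eps_{\rm in}\|_{H^\ell_xL^2_v}+C_\eta\big).
\]
By~\eqref{hyp:data}, both quantities are at most $2\eta$ for small $\eps$.

\subsection{Contribution of the source term \texorpdfstring{$R^\eps$}{R}}

We expand $R^\eps$ using $Lg_N=0$ and the two relations~\eqref{eq:hilbert}, to which we apply $\Pi_N$. The result is
\begin{align*}
R^\eps={}&\P_0(v\cdot\nabla_xe)+\eps^{-1}\big(\Pi_N\Gamma(g,g)-\Gamma(g_N,g_N)-Le\big)\\
&+\eps\,\partial_t\phi+\big(\P_0^\perp(v\cdot\nabla_x\phi)-2\Gamma(g_N,\phi)-\eps\Gamma(\phi,\phi)\big).
\end{align*}
All four terms are normalized. The first is macroscopic, and its norm in $\YY_T$ is at most $C\|e\|_{L^2_TH^{1/2}_xL^2_v}\lesssim\eta$. The second and the fourth are annihilated by $\P_0$, so their norms in $\YY_T$ are $\eps$ times their norms in $L^2_TH^{1/2}_xV'$. The second is thus bounded by $C\eta$, by~\eqref{eq:N} and~\eqref{eq:e}, and the fourth by $C_\eta\eps$. The third is also bounded by $C_\eta\eps$. Hence
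\[
\|R^\eps\|_{\YY_T}\le C\eta+C_\eta\eps,
\]
and~\eqref{eq:small} holds for small $\eps$.

\subsection{Estimates on the linear term}

From~\eqref{eq:product} and~\eqref{eq:interp} we get
\[
\|\Gamma(g^\eps,h)\|_{\frac12,V'}^2\lesssim\|g^\eps\|_{1,V}^2\|h\|_{1,V}^2\lesssim\|g^\eps\|_{1,V}^2\big(\|h\|_{\frac12}D(h)+\eps D(h)^2\big).
\]
At each time, $\|g^\eps\|_{1,V}$ is bounded both by $C\|g\|_{H^1_xL^2_v}+C_\eta\eps$ and by $C_\eta$. Since $\|h\|_{1/2}\lesssim D(h)$, we deduce
\[
\|\Gamma(g^\eps,h)\|_{\frac12,V'}^2\le C\|g\|_{H^1_xL^2_v}^2\|h\|_{\frac12}D(h)+C_\eta\,\eps\,D(h)^2 .
\]
Insert this bound in~\eqref{eq:Ynorm}. We have $\|h(t')\|_{1/2}\le\|h\|_{\XX_{t'}}$ for almost every $t'$, so the Cauchy-Schwarz inequality in time gives~\eqref{eq:linterm} as soon as $C_\eta\eps\le\eta$. This completes the proof of Proposition~\ref{prop:key}.

\appendix
\section{The energy identity}

The only point requiring care in Lemma~\ref{lem:mode} is that multiplication by $v$ need not map $V$ to $V'$. We use a cutoff in velocity and the bound
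\begin{equation}\label{eq:mult}
\|\chi a\|_V\lesssim\|\chi\|_{W^{1,\infty}}\|a\|_V .
\end{equation}
This bound is clear for $s\in\{0,1\}$. For $0<s<1$, write
\[
(\chi a)(v')-(\chi a)(v)=\chi(v')\big(a(v')-a(v)\big)+a(v)\big(\chi(v')-\chi(v)\big).
\]
We have $|v'-v|\le|v-v_*|\vartheta$ and $\int b(\cos\vartheta)\min(1,|v-v_*|^2\vartheta^2)\,\d\sigma\lesssim|v-v_*|^{2s}$. The last term thus contributes at most $C\|\chi\|_{W^{1,\infty}}\|\la v\ra^{\gamma/2+s}a\|_{L^2_v}$ to the norm, and~\eqref{eq:mult} follows from~\eqref{eq:V}.

Let $\chi_n:=\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R^3;[0,1])$ equals $1$ near the origin. For $a\in V$, the sequences $\chi_na$ and $\chi_n^2a$ are bounded in $V$ and tend to $a$ in $L^2_v$, hence weakly in $V$. Compactly supported functions are therefore dense in $V$. By~\eqref{eq:V} and mollification, so is $C_c^\infty(\R^3)$.

We use two classical facts of Lions~\cite{LM}. First, a function $a\in L^2_tV$ with $\partial_ta\in L^2_tV'$ is continuous in $L^2_v$ and satisfies $\frac{\d}{\d t}\|a\|_{L^2_v}^2=2\re\la\partial_ta,a\ra$. Second, if $\mathcal A:V\to V'$ is bounded and $\re\la\mathcal Aa,a\ra+c_1\|a\|_{L^2_v}^2\ge c_2\|a\|_V^2$ for some $c_1,c_2>0$, then $\partial_ta+\mathcal Aa=z$ has a solution in that class for any data in $L^2_v$ and any $z\in L^2_tV'$.

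\begin{proof}[Proof of Lemma~\ref{lem:mode}]
The second fact applies to $\mathcal A=i\chi_n\,\xi\cdot v-\eps^{-2}L$. The energy estimate bounds the corresponding solutions in $L^2_tV$ independently of $n$, and any weak limit solves the problem.

Now let $a\in L^2_tV$ be any solution. By~\eqref{eq:mult}, the first fact applies to $\chi_na$. For $t_1\le t$ it gives
\[
\|\chi_na(t_1)\|_{L^2_v}^2=\|\chi_na_{\rm in}\|_{L^2_v}^2+2\re\int_0^{t_1}\la\eps^{-2}La+z,\chi_n^2a\ra\,\d t' .
\]
Letting $n\to\infty$ proves the energy identity, and uniqueness follows because $L\le0$. The identity also shows that $\|a\|_{L^2_v}$ is continuous. As each $\chi_na$ is continuous in $L^2_v$, $a$ is weakly continuous in $L^2_v$, hence continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, \emph{Variational methods for the kinetic Fokker-Planck equation}, Anal. PDE 17 (2024).

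\bibitem{AMUXY1} R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J.~Xu and T.~Yang, \emph{The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential}, J. Funct. Anal. 262 (2012), 915--1010.

\bibitem{AMUXY2} R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J.~Xu and T.~Yang, \emph{Local existence with mild regularity for the Boltzmann equation}, Kinet. Relat. Models 6 (2013), 1011--1041.

\bibitem{BGL} C.~Bardos, F.~Golse and C.~D.~Levermore, \emph{Fluid dynamic limits of kinetic equations. I. Formal derivations}, J. Stat. Phys. 63 (1991), 323--344.

\bibitem{BU} C.~Bardos and S.~Ukai, \emph{The classical incompressible Navier-Stokes limit of the Boltzmann equation}, Math. Models Methods Appl. Sci. 1 (1991), 235--257.

\bibitem{Bielecki} A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261--264.

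\bibitem{Briant} M.~Briant, \emph{From the Boltzmann equation to the incompressible Navier-Stokes equations on the torus: a quantitative error estimate}, J. Differential Equations 259 (2015), 6072--6141.

\bibitem{Caflisch} R.~E.~Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math. 33 (1980), 651--666.

\bibitem{CGT} K.~Carrapatoso, I.~Gallagher and I.~Tristani, \emph{The Navier-Stokes limit of kinetic equations for low regularity data}, Tunis. J. Math. 8 (2026), 497--538. Statements are quoted from arXiv:2503.12046.

\bibitem{Danchin} R.~Danchin, \emph{Zero Mach number limit in critical spaces for compressible Navier-Stokes equations}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 27--75.

\bibitem{DEL} A.~De Masi, R.~Esposito and J.~L.~Lebowitz, \emph{Incompressible Navier-Stokes and Euler limits of the Boltzmann equation}, Comm. Pure Appl. Math. 42 (1989), 1189--1214.

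\bibitem{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot, \emph{Trajectorial hypocoercivity and application to control theory}, arXiv:2210.13893.

\bibitem{Duan} R.~Duan, \emph{Hypocoercivity of linear degenerately dissipative kinetic equations}, Nonlinearity 24 (2011), 2165--2189.

\bibitem{EP} R.~S.~Ellis and M.~A.~Pinsky, \emph{The first and second fluid approximations to the linearized Boltzmann equation}, J. Math. Pures Appl. 54 (1975), 125--156.

\bibitem{FK} H.~Fujita and T.~Kato, \emph{On the Navier-Stokes initial value problem. I}, Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{GT} I.~Gallagher and I.~Tristani, \emph{On the convergence of smooth solutions from Boltzmann to Navier-Stokes}, Ann. H. Lebesgue 3 (2020), 561--614.

\bibitem{GL} P.~Gervais and B.~Lods, \emph{Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap}, Ann. H. Lebesgue 7 (2024), 969--1098.

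\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{GSR} F.~Golse and L.~Saint-Raymond, \emph{The Navier-Stokes limit of the Boltzmann equation for bounded collision kernels}, Invent. Math. 155 (2004), 81--161.

\bibitem{Grad} H.~Grad, \emph{Asymptotic theory of the Boltzmann equation. II}, in Rarefied Gas Dynamics, Vol.~I, Academic Press, 1963, 26--59.

\bibitem{GS} P.~T.~Gressman and R.~M.~Strain, \emph{Global classical solutions of the Boltzmann equation without angular cut-off}, J. Amer. Math. Soc. 24 (2011), 771--847.

\bibitem{GuoLandau} Y.~Guo, \emph{The Landau equation in a periodic box}, Comm. Math. Phys. 231 (2002), 391--434.

\bibitem{GuoNS} Y.~Guo, \emph{Boltzmann diffusive limit beyond the Navier-Stokes approximation}, Comm. Pure Appl. Math. 59 (2006), 626--687.

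\bibitem{JWZ} N.~Jiang, C.~Wang and K.~Zhou, \emph{The incompressible Navier-Stokes-Fourier limits from Boltzmann-Fermi-Dirac equation for low regularity data}, arXiv:2509.21030.

\bibitem{Kawashima} S.~Kawashima, \emph{The Boltzmann equation and thirteen moments}, Japan J. Appl. Math. 7 (1990), 301--320.

\bibitem{Lemarie} P.~G.~Lemari\'e-Rieusset, \emph{The Navier-Stokes problem in the 21st century}, CRC Press, 2016.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, 1972.

\bibitem{LSX} J.~Liu, L.-Y.~Shou and J.~Xu, \emph{The Boltzmann equation in the homogeneous critical regularity framework}, arXiv:2408.13610.

\bibitem{Mouhot} C.~Mouhot, \emph{Explicit coercivity estimates for the linearized Boltzmann and Landau operators}, Comm. Partial Differential Equations 31 (2006), 1321--1348.

\end{thebibliography}

\end{document}
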